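# Sharp Turán–Erőd inequalities on convex and non-convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_{n,q}(K)$ be the least value of $\|p'\|_{L^q(\partial K)}/\|p\|_{L^q(\partial K)}$ over polynomials of degree $n$ with all zeros in $K$. For a convex set of width $w$ and diameter $d$ we prove that $M_{n,q}(K)\asymp wn/d^2+\sqrt n/d$ for all $0<q\le\infty$. This settles a conjecture of Glazyrina and Révész, with the sharp dependence on the geometry. We then remove convexity. For a piecewise $C^2$ Jordan domain without cusps and $1\le q\le\infty$, we prove that $M_{n,q}(K)\asymp n^{\beta/\pi}$, where $\beta\le\pi$ is the smallest exterior angle. This is the counterpart of Szegő's Markov inequality, in which the largest exterior angle appears.

## 1. Introduction

Let $K\subset\mathbb C$ be compact with rectifiable boundary $\Gamma$. Let $\mathcal P_n(K)$ be the set of polynomials of degree exactly $n\ge1$ with all zeros in $K$. Write $\|\cdot\|_q$ for the $L^q$ norm with respect to arc length on $\Gamma$. The *inverse Markov factor* is
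$$M_{n,q}(K)=\inf_{p\in\mathcal P_n(K)}\frac{\|p'\|_q}{\|p\|_q}.$$
Turán [T] showed that $M_{n,\infty}$ equals $n/2$ for the unit disc and has order $\sqrt n$ for a segment. Erőd [E] asked in 1939 which domains behave like the disc.

### Previous results

Let $K$ be convex, with diameter $d$ and minimal width $w$. Levenberg and Poletsky [LP] proved $M_{n,\infty}\ge\sqrt n/(20d)$. Halász and Révész [R] proved $M_{n,\infty}\ge cwn/d^2$, and Révész showed that this is sharp for large $n$. Komarov [K] showed that the sum of these two bounds is the true order for every $n$.

For finite $q$, Glazyrina and Révész conjectured that every convex domain has $M_{n,q}(K)\ge c(K,q)\,n$; see [GR1], and [GR3] for the range $q>0$. They proved this for several classes, including smooth convex domains [GR1] and convex polygons [GR3]. The best general bound [GR2] was
$$M_{n,q}(K)\ge c\,\frac{w^2}{d^3}\,\frac n{\log n}\qquad(q\ge1,\ n\ge n_0(K)).$$
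An upper bound $C_qwn/d^2$ for large $n$ is in [GGR].

These lower bounds start from Turán's observation that, on a convex boundary, every zero contributes with the same sign to the normal derivative of $\log|p|$. This fails without convexity, and [LP] contains connected non-convex sets with $M_{n,\infty}=o(\sqrt n)$. I know of no earlier determination of the order for non-convex polygons or smooth non-convex domains, even for $q=\infty$.

### New results

**Theorem 1.** *For each $q_0>0$ there are $c,C>0$, depending only on $q_0$, such that*
$$c\Big(\frac{wn}{d^2}+\frac{\sqrt n}{d}\Big)\le M_{n,q}(K)\le C\Big(\frac{wn}{d^2}+\frac{\sqrt n}{d}\Big)$$
*for every compact convex set $K$ with $d>0$, every $n\ge1$ and every $q\in[q_0,\infty]$.*

**Theorem 2.** *Let $K$ be a closed Jordan domain bounded by finitely many regular $C^2$ arcs, meeting at exterior angles $\beta_1,\dots,\beta_m\in(0,2\pi)$. Put*
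$$\kappa=\min\{1,\beta_1/\pi,\dots,\beta_m/\pi\}.$$
*There are $c,C>0$, depending only on $K$, such that*
$$c\,n^\kappa\le M_{n,q}(K)\le C\,n^\kappa\qquad(n\ge1,\ 1\le q\le\infty).$$

The arcs are $C^2$ up to their endpoints, and the exterior angle is the opening of the complement of $K$.

Theorem 2 answers Erőd's question for these domains: **the order is $n$ if and only if there is no re-entrant corner.** Every $C^2$ Jordan domain has order $n$, an L-shaped polygon has order $\sqrt n$, and every exponent in $(0,1]$ occurs. Szegő [S] proved, for piecewise analytic boundaries, that the direct Markov factor has exponent $\max\{1,\beta_1/\pi,\dots,\beta_m/\pi\}$. Theorem 2 does not cover cusps or $q<1$.

Both lower bounds are proved by localization. If $\|p'\|_q/\|p\|_q$ is small compared with $1/r$, we find a disc of radius $r$, centred on $\Gamma$, on which $p$ varies little and away from which it grows slowly on $K$. For convex sets, an integrated form of Halász's tilted chord argument [R] then bounds $r$. For non-convex domains we compare interior and exterior harmonic measure. That comparison fails at convex corners, where we use a rigidity lemma for potentials.

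**Notation.** $B(z,t)$ is a closed disc, $|S|$ is the length of $S$, and $dA$ is area measure. We write $a\cdot b=\operatorname{Re}(a\bar b)$ and $x^\pm=\max(\pm x,0)$. The outer unit normal is $\nu$. The zeros of $p$ are $z_1,\dots,z_n$, and $F=p'/p=\sum_j(z-z_j)^{-1}$. For standard potential theory see [Ra].

## 2. Proof of Theorem 1

In §§2.1–2.3 the constants are absolute. Approximate $K$ by convex polygons containing it in their interiors. Widths and diameters converge, and the arc length measures converge weakly (a segment is counted twice). So for the lower bound we may assume that $K$ is a convex polygon with all $z_j$ in its interior. We may also assume $q<\infty$, since the estimates will be uniform as $q\to\infty$.

Convexity gives $|\Gamma\cap B(z,t)|\le2\pi t$ for all $z$ and $t$. Hence
$$\int_\Gamma(1+|z-\zeta|/r)^{-2}\,|d\zeta|\le2\pi r.\tag{1}$$

### 2.1. Localization

For $\zeta\in\Gamma$ put
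$$\rho(\zeta)=\max\{t>0:\ |F|\le1/t\text{ on }B(\zeta,t)\}.$$
This is an analogue of the critical radius in Fefferman–Phong inequalities. The function $\rho$ is $1$-Lipschitz and $0<\rho\le d$. Also $|p|\ge|p(\zeta)|/e$ on $B(\zeta,\rho(\zeta))$. The set $I(\zeta)=\Gamma\cap B(\zeta,\rho(\zeta)/2)$ has length at least $\rho(\zeta)$.

**Lemma 1.** *There is an absolute $\varepsilon>0$ such that $|F|>\varepsilon/\rho(\zeta)$ on a subset of $I(\zeta)$ of length at least $\rho(\zeta)/2$.*

*Proof.* Write $\rho=\rho(\zeta)$. If the claim fails, then $|F|\le\varepsilon/\rho$ on a subset of $I(\zeta)$ of length at least $\rho/2$. Divide the circle of normals into three equal arcs. We obtain a unit vector $\nu_0$ and a set $S\subset I(\zeta)$, with $|S|\ge\rho/6$, on which $|F|\le\varepsilon/\rho$ and $\nu\cdot\nu_0\ge1/2$. Put $b=\zeta+3\rho\nu_0$. Then
$$(b-z)\cdot\nu(z)\ge\rho,\qquad|b-z|\le4\rho\qquad(z\in S).\tag{2}$$
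On each side of $K$, exterior harmonic measure dominates harmonic measure in the outer half-plane of that side. So by (2), $S$ has exterior harmonic measure at least $1/(96\pi)$ at $b$.

For $z\notin K$, the numbers $(z-\zeta)/(z-z_j)$ lie in a sector of opening less than $\pi$ that contains $1$. Thus $(z-\zeta)F(z)\notin(-\infty,0]$. The principal branch
$$H(z)=\big((z-\zeta)F(z)\big)^{-1/4}$$
is therefore holomorphic outside $K$, including at $\infty$, and $\operatorname{Re}H\ge|H|/\sqrt2$. On $S$ we have $|H|\ge\varepsilon^{-1/4}$. Since $\operatorname{Re}H$ is positive and harmonic, $|H(b)|\ge c\varepsilon^{-1/4}$. This means that $|F(b)|\le C\varepsilon/\rho$.

Fix $z\in S$. By (2) and convexity, $(b-z_j)\cdot\nu(z)\ge\rho$ for all $j$. Hence
$$\rho\sum_j|b-z_j|^{-2}\le\operatorname{Re}\big(\nu(z)F(b)\big)\le C\varepsilon/\rho.$$
For small $\varepsilon$ this forces $|b-z_j|\ge10\rho$ for all $j$. Consequently, on $B(\zeta,2\rho)\subset B(b,5\rho)$,
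$$|F|\le|F(b)|+10\rho\sum_j|b-z_j|^{-2}\le C\varepsilon/\rho.$$
If $C\varepsilon\le1/2$, this contradicts the definition of $\rho$. ∎

**Lemma 2.** *There are $\zeta\in\Gamma$ and $0<r\le d$ such that $1/r\le C^{1+1/q}\|p'\|_q/\|p\|_q$, $|F|\le1/r$ on $B(\zeta,r)$, and*
$$\int_\Gamma\frac{|p(z)|^q}{(1+|z-\zeta|/r)^2}\,|dz|\le4\pi r\,|p(\zeta)|^q.\tag{3}$$

*Proof.* By Lemma 1,
$$\frac{|p(\zeta)|^q}{\rho(\zeta)^q}\le\Big(\frac e\varepsilon\Big)^q\frac2{\rho(\zeta)}\int_{I(\zeta)}|p'|^q\,|dz|.$$
If $z\in I(\zeta)$, then $|z-\zeta|\le\rho(z)$ and $2/\rho(\zeta)\le3/\rho(z)$. Integration in $\zeta$ gives
$$\|p/\rho\|_q\le(e/\varepsilon)(6\pi)^{1/q}\|p'\|_q.$$
Set $r=2^{-1/q}\|p\|_q/\|p/\rho\|_q$. Then $\int_{\{\rho<r\}}|p|^q\le\frac12\|p\|_q^q$, so $G=\{\rho\ge r\}$ carries at least half of $\|p\|_q^q$. By (1), the integral over $\zeta\in G$ of the left side of (3) is at most $4\pi r\int_G|p|^q$. So (3) holds for some $\zeta\in G$. ∎

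### 2.2. Two estimates on a chord

The first is a simple case of Gabriel's inequality for convex curves.

**Lemma 3.** *Let $J$ be the middle third of a segment in $K$. If $f\ge0$ is continuous and subharmonic near $K$, then $\int_Jf\,|dz|\le2\int_\Gamma f\,|dz|$.*

*Proof.* By continuity assume $J\subset\operatorname{int}K$. For $z\in\Gamma$ let $h_z(t)=(z-t)\cdot\nu(z)$. Comparing interior harmonic measure with that of the supporting half-planes gives
$$f(t)\le\frac1\pi\int_\Gamma f(z)\frac{h_z(t)}{|t-z|^2}\,|dz|\qquad(t\in J).$$
Let $t_0$ be the point of $J$ nearest to $z$, and let $D=|t_0-z|$. The affine function $h_z$ is nonnegative on the whole segment, so $h_z\le2h_z(t_0)\le2D$ on $J$. Also $|t-z|^2\ge D^2+|t-t_0|^2$ on $J$. The integral over $J$ of $h_z(t)/|t-z|^2$ is thus at most $2\pi$. ∎

Move the point $\zeta$ of Lemma 2 to $0$, with $K$ in the closed upper half-plane. After a reflection, some $A\in K$ has $\operatorname{Im}A\ge w$ and $\operatorname{Re}A\le0$. Following Halász, tilt the inner normal away from $A$. Put
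$$\sigma=\frac w{48d},\qquad\tau=\sigma+i\sqrt{1-\sigma^2},$$
and define $\delta\ge0$ by $K\cap\{t\tau:t\ge0\}=[0,3\delta\tau]$.

**Lemma 4.** *Every $z=x+iy\in K$ satisfies*
$$\sigma x^+\le(\delta+y)/8.\tag{4}$$
*If $\delta>0$ and $z\neq0$, then*
$$V(z):=\frac1\delta\int_\delta^{2\delta}\log\Big|1-\frac{t\tau}z\Big|\,dt\ \ge\ \frac{\sigma\delta}{4d}-601\frac{\delta y}{|z|^2}.\tag{5}$$

*Proof.* Inequality (4) is clear if $x\le y$. Otherwise $[A,z]$ crosses the chord at a point $t\tau=\lambda A+(1-\lambda)z$ with $t\le3\delta$. Imaginary parts give $\lambda\le t/w$. Real parts give $x\le\sigma t+\lambda d\le6\delta d/w$. This proves (4).

Put $s=z\cdot\tau\le\sigma x+y$, so that
$$|1-t\tau/z|^2=1+t(t-2s)/|z|^2.\tag{6}$$
We first show that $V(z)\ge-600\delta y/|z|^2$. If $s\le\delta/4$, then $V(z)\ge0$ by (6). If $s>\delta/4$, then (4) gives $s\le3y$, and it suffices to prove $V(z)\ge-200\delta s/|z|^2$.

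- If $|z|\ge4\delta$, then $|1-t\tau/z|\ge1-ts/|z|^2\ge\exp(-4\delta s/|z|^2)$.
- If $|z|\le4\delta$, then $\delta s/|z|^2\ge1/64$. The mean of $\log|z-t\tau|$ is at least $\log(\delta/(2e))$, so $V(z)\ge-\log(8e)>-200/64$.

This proves (5) when $y\ge\sigma|z|/3$. When $y<\sigma|z|/3$, (4) gives
$$\delta-2s\ge\delta+2\sigma|x|-4\sigma x^+-2y\ge2\sigma|z|-3y\ge\sigma|z|.$$
Then (6) yields $V(z)\ge\frac12\log(1+\sigma\delta/d)\ge\sigma\delta/(4d)$. ∎

### 2.3. The lower bound

Write $z_j=x_j+iy_j$. We have $|z_j+ir|\le2d$, $|F(-ir)|\le1/r$ and
$$F(-ir)=\sum_j\frac{-x_j+i(y_j+r)}{|z_j+ir|^2}.$$
The imaginary part gives $nr/(4d^2)\le1/r$, that is,
$$1/r\ge\sqrt n/(2d).\tag{7}$$

Suppose $\delta<r$. By (4), $y_j+r-\sigma x_j\ge\frac34(y_j+r)+\sigma|x_j|\ge\sigma|z_j+ir|$. Hence
$$\sqrt2/r\ge\operatorname{Im}F(-ir)+\sigma\operatorname{Re}F(-ir)\ge n\sigma/(2d).$$

Suppose $\delta\ge r$. Apply Lemma 3 to $J=[\delta\tau,2\delta\tau]$ and $f=r^2|p|^q/|z+ir|^2$. On $K$ we have $|z+ir|^2\ge(|z|+r)^2/2$, and on $J$ we have $|z+ir|\le3\delta$. By (3), the mean of $|p/p(0)|^q$ on $J$ is at most $144\pi\delta/r$. Jensen's inequality gives
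$$\sum_jV(z_j)\le\frac1q\log\frac{144\pi\delta}r\le\frac{7\delta}{qr}.$$
Since $\sum_jy_j/|z_j|^2=\operatorname{Im}F(0)\le1/r$, summing (5) gives
$$\frac{n\sigma}{4d}\le\frac{601+7/q}r.\tag{8}$$

Thus (8) holds in both cases. The lower bound in Theorem 1 follows from (7), (8) and Lemma 2.

### 2.4. The upper bound

We use the test polynomials of [T, R, K]. Constants may now depend on $q_0$. Normalize so that $d=2$ and $\pm1\in K$. Every $z=x+iy\in K$ has $|x|\le1$. It also has $|y|\le w$, since $|y|$ is the width of the triangle with vertices $z,\pm1$ [GGR]. Put $h=w+n^{-1/2}$. We must show $M_{n,q}\le Cnh$.

If $h\ge1/10$, take $p=(z-1)^n$. By Chebyshev's integral inequality, the mean of $|z-1|^{nq}$ on $\Gamma$ is at least the product of the means of $|z-1|^{(n-1)q}$ and $|z-1|^q$. Moreover $|z-1|\ge1/4$ on at least half of $\Gamma$. So $M_{n,q}\le4\cdot2^{1/q}n$.

If $h<1/10$, take $p=(z^2-1)^l(z-1)^{n-2l}$ with $l=\lfloor n/2\rfloor$. On $K$,
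$$(1-x^2)^2\le|z^2-1|^2=(1-x^2)^2+2y^2(1+x^2)+y^4\le1-x^2+5h^2.$$
Thus $|p|\ge c$ where $|x|\le n^{-1/2}$, and $\|p\|_q\ge cn^{-1/(2q)}$. Where $|x|\le4h$ we have $|p'|\le Cnh|p|$. Elsewhere $|z^2-1|^2\le1-x^2/2$ and $|z|\le2|x|$, so $|p'|\le C\sqrt n\,e^{-cn|z|^2}$. Since $|\Gamma\cap B(0,t)|\le2\pi t$, this last function has norm at most $C\sqrt n\,n^{-1/(2q)}$. Hence $\|p'\|_q\le Cnh\|p\|_q$, and Theorem 1 is proved. ∎

## 3. Piecewise smooth domains: preliminaries and the upper bound

From now on $K$ is as in Theorem 2, and constants may depend on $K$. Let $\Omega_-$ be the interior of $K$ and $\Omega_+$ its exterior, including $\infty$. Let $v_j$ be the vertices and $\alpha_j=2\pi-\beta_j$ the interior angles. We allow $\alpha_j=\pi$, so we may assume that there is at least one vertex. A *convex corner* is a vertex with $\alpha_j<\pi$.

Since there are no cusps, the following elementary facts hold.

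- **(G1)** The shorter arc between $z,z'\in\Gamma$ has length at most $C|z-z'|$. Hence $|\Gamma\cap B(z,t)|\le Ct$, and (1) holds with $Cr$ on the right.
- **(G2)** For $z\in\Gamma$ and small $t$, each set $\Omega_\pm\cap B(z,t)$ contains a disc of radius $ct$. Any two points of $\Omega_+\cap B(z,ct)$ can be joined in $\Omega_+\cap B(z,t)$.
- **(G3)** If $\zeta\in\Gamma$ has distance $s>0$ from the vertices, each of $\Omega_\pm$ contains an open disc of radius $c_1s$ tangent to $\Gamma$ at $\zeta$. Here $c_1\le1/2$ is fixed.

Let $\varphi_\pm$ map $\Omega_\pm$ conformally onto the unit disc, with $\varphi_+(\infty)=0$. Let $g=-\log|\varphi_+|$ be the Green function, extended by $0$ to $K$. Write $\omega_b^\pm$ for harmonic measure in $\Omega_\pm$ at $b$. Put $\gamma_j^-=\pi/\alpha_j$ and $\gamma_j^+=\pi/\beta_j$.

We use the Kellogg–Warschawski theorems [P, Theorems 3.5 and 3.9]. They say that $\varphi_\pm$ has a continuous nonzero derivative up to $\Gamma$ away from the vertices, and that the same holds near $v_j$ in the variable $(z-v_j)^{\gamma_j^\pm}$. Consequently, on bounded subsets of $\overline{\Omega}_\pm$,
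$$|\varphi_\pm(z)-\varphi_\pm(z')|\asymp|z-z'|\prod_j\big(|z-v_j|+|z'-v_j|\big)^{\gamma_j^\pm-1}.\tag{9}$$
By Koebe's theorem, $1-|\varphi_\pm(b)|\asymp|\varphi_\pm'(b)|\operatorname{dist}(b,\Gamma)$ for bounded $b$. Substitution in the Poisson kernel gives
$$\frac{d\omega_b^\pm}{|dz|}(z)\asymp\frac{\operatorname{dist}(b,\Gamma)}{|z-b|^2}\prod_j\left(\frac{|b-v_j|\,|z-v_j|}{(|b-v_j|+|z-v_j|)^2}\right)^{\gamma_j^\pm-1}.\tag{10}$$

**Proof of the upper bound in Theorem 2.** We take Fejér points and delete a fixed number of them near a point of exterior angle $\kappa\pi$.

Let this point be $0$; if $\kappa=1$, take any smooth point. Let $\Psi(\xi)=\varphi_+^{-1}(1/\xi)$, rotated so that $\Psi(1)=0$. Let $N=n+A$, where the integer $A=A(K)$ is chosen below. Put
$$t_j=\Psi(e^{2\pi ij/N}),\qquad P(z)=\prod_{j=1}^N(z-t_j),\qquad r=N^{-\kappa}.$$

The measure $\sum_j\delta_{t_j}-N\omega_\infty^+$ has total mass zero, and its distribution function along $\Gamma$ is bounded by $1$. Up to a constant, its logarithmic potential is $E=\log|P|-Ng$. Integration by parts and (G1) give, in $\Omega_+$,
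$$|\nabla E(z)|\le\int_\Gamma\frac{|dt|}{|z-t|^2}\le\frac C{\operatorname{dist}(z,\Gamma)}.\tag{11}$$
By (11) and Koebe's theorems, both $E\circ\Psi$ and $\log|\Psi'|$ have gradient at most $C/(|\xi|-1)$ for $1<|\xi|\le5$.

Consider the level curve $\Gamma_N=\{z=\Psi(\xi):|\xi|=1+1/N\}$. Put $z_0=\Psi(1+1/N)$ and $T=N|\xi-1|\ge1$. By (9), $|z|\asymp rT^\kappa$ on $\Gamma_N$, and $\operatorname{dist}(z_0,\Gamma)\asymp r$.

Join $1+1/N$ to $\xi$ by two radial segments and an arc of radius $1+|\xi-1|$. Along this path $E\circ\Psi$ and $\log|\Psi'|$ change by at most $C(1+\log T)$. So on $\Gamma_N$, with an exponent $L$ independent of $A$ and $N$,
$$|P(z)|\le CT^L|P(z_0)|,\qquad\operatorname{dist}(z,\Gamma)\asymp|\Psi'(\xi)|/N\ge crT^{-L}.$$
Also $N|\nabla g|\asymp1/\operatorname{dist}(z,\Gamma)$ there, so (11) gives $|P'/P|\le C/\operatorname{dist}(z,\Gamma)$.

Fix $A$ with $\kappa A\ge2L+2\kappa$, and set
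$$p(z)=P(z)\Big/\prod_{j=1}^A(z-t_j)\in\mathcal P_n(K).$$
Constants may now depend on $A$. For $j\le A$ we have $|t_j|\le Cr$. It follows that $|z-t_j|\asymp rT^\kappa$ on $\Gamma_N$: use the triangle inequality for large $T$, and the distance estimate for bounded $T$. Therefore
$$|p'(z)|\le Cr^{-1}T^{2L-\kappa A}|p(z_0)|\le Cr^{-1}T^{-2\kappa}|p(z_0)|\qquad(z\in\Gamma_N).$$
The maximum principle, applied to $p'$ and $z^2p'$, gives
$$|p'(z)|\le Cr^{-1}(1+|z|/r)^{-2}|p(z_0)|\qquad(z\in K).$$
Hence $\|p'\|_q\le Cr^{1/q-1}|p(z_0)|$.

The Bernstein–Walsh inequality $|p|\le\|p\|_\infty e^{ng}$ gives $\|p\|_\infty\ge|p(z_0)|/e$. By the bound on $p'$, we have $|p|\ge|p(z_0)|/(2e)$ on an arc of length $cr$. Thus $\|p\|_q\ge cr^{1/q}|p(z_0)|$, and $M_{n,q}\le C/r\le Cn^\kappa$. ∎

## 4. Rigidity at a convex corner

The next lemma replaces Turán's positivity at a convex corner, which may lie deep inside the convex hull of $K$. The role of the cubic term in its proof is borrowed from the boundary Schwarz lemma of Burns and Krantz [BK].

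**Lemma 5.** *Let $0$ be a convex corner whose interior angle $\alpha$ is bisected by the positive real axis. There is no probability measure $\mu$ on $K$ with all three of the following properties:*

1. *$\int|t|^{-1}d\mu(t)<\infty$;*
2. *$u(z):=\int\log|1-z/t|\,d\mu(t)\le g(z)$ for all $z\in\mathbb C$;*
3. *$\operatorname{Re}\big(e^{i\eta}\int t^{-1}d\mu(t)\big)\le0$ for all real $\eta$ near $0$.*

*Proof.* Suppose that $\mu$ exists.

**Step 1: an inequality on small annuli.** The Fourier series of the logarithm gives
$$\int_0^{2\pi}u(\rho e^{i\theta})\cos(\theta-\eta)\,d\theta=-\pi\rho\int\frac{\operatorname{Re}(e^{i\eta}\bar t)}{\max(|t|,\rho)^2}\,d\mu(t).$$
Since $\alpha<\pi$, we have $\operatorname{Re}(e^{i\eta}\bar t)\ge0$ for $t\in K$ near $0$ and small $|\eta|$. By property 3, the right side is therefore nonnegative for small $\rho$. On $K$ near $0$ we have $u\le0$ and $\cos(\theta-\eta)\ge0$. Discarding that part and integrating over radii gives
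$$\int_{\Omega_+\cap\{\rho<|z|<2\rho\}}u(z)\cos(\arg z-\eta)\,dA\ge0\tag{12}$$
for all small $\rho$ and $|\eta|$.

**Step 2: a representation of $u$.** Put $b=2-\alpha/\pi\in(1,2)$. Let $Z$ map the upper half-plane $\mathbb H$ conformally onto $\Omega_+$, with $Z(i)=\infty$ and $Z(\infty)=0$. By the Kellogg–Warschawski theorems there is $c_0>0$ such that, uniformly as $\xi\to\infty$ in $\mathbb H$,
$$Z(\xi)\sim-c_0(\xi/i)^{-b},\qquad|Z'(\xi)|\sim bc_0|\xi|^{-b-1}.\tag{13}$$
Moreover,
$$g(Z(\xi))=\log\Big|\frac{\xi+i}{\xi-i}\Big|=-\operatorname{Im}\Big(\frac2\xi-\frac2{3\xi^3}\Big)+O(|\xi|^{-5}).$$

For $z=Z(iy)$ with $y$ large, we have $|t-z|\ge c|t|$ for $t\in K$. Hence $\big|\log|1-z/t|\big|\le C|z|/|t|$, and property 1 gives $u(Z(iy))=O(y^{-b})=o(1/y)$.

The function $(g-u)\circ Z$ is nonnegative and harmonic on $\mathbb H$, since the singularities at $i$ cancel. At $\xi=iy$ it is asymptotic to $2/y$. By the Herglotz representation it equals $\operatorname{Im}\int(x-\xi)^{-1}d\sigma(x)$ for a positive measure $\sigma$ on $\mathbb R$ of mass $2$. Thus
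$$u(Z(\xi))=\operatorname{Im}\frac{N(\xi)}{\xi^2}+O(|\xi|^{-5}),\qquad N(\xi)=\frac2{3\xi}+\int\frac{x\xi}{\xi-x}\,d\sigma(x).\tag{14}$$
Since $x\xi/(\xi-x)=x+x^2/(\xi-x)$, we have $\operatorname{Im}N<0$ on $\mathbb H$ and $|N(iR)|\ge2/(3R)$.

**Step 3: rescaling.** The Nevanlinna representation gives
$$\frac{N(R\xi)}{\xi^2|N(iR)|}=\frac{a_R}{\xi^2}+\int k(x,\xi)\,dP_R(x),\qquad k(x,\xi)=\frac{1+x\xi}{\xi^2(\xi-x)}.$$
Here $a_R$ is real, $P_R$ is a positive measure on the compact space $\mathbb R\cup\{\infty\}$, and $k(\infty,\xi)=-1/\xi$. Setting $\xi=i$ shows that $a_R^2+\|P_R\|^2=1$. Along a sequence $R\to\infty$ we therefore have $a_R\to a$ and $P_R\to P$ weakly, with $a^2+\|P\|^2=1$.

On any fixed half-annulus, $x\mapsto k(x,\cdot)$ is a continuous map into $L^1(dA)$. So by (14), $R^2u(Z(R\xi))/|N(iR)|$ converges in that space to
$$v(\xi)=\operatorname{Im}\Big(\frac a{\xi^2}+\int k(x,\xi)\,dP(x)\Big).$$
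In (12) take $\rho=c_0R^{-b}$ and substitute $z=Z(R\xi)$. By (13), the resulting weights, divided by $\rho^2$, are supported in a fixed half-annulus and converge boundedly almost everywhere. With $\psi=b(\vartheta-\pi/2)$, the limit of $\arg z$ at $\xi=te^{i\vartheta}$ is $\pi-\psi$. We obtain
$$\int_{2^{-1/b}}^1\int_0^\pi v(te^{i\vartheta})\cos(\psi+\eta)\,d\vartheta\,\frac{dt}{t^{2b+1}}\le0\quad\text{for all small }|\eta|.\tag{15}$$

**Step 4: the contradiction.** Two integrations by parts give, for integers $j\ge1$,
$$m_j:=\int_0^\pi\sin(j\vartheta)\cos\psi\,d\vartheta=\frac{j\,(1-(-1)^j)\cos(b\pi/2)}{j^2-b^2}.$$
Since $1<b<2$, we have $m_1>0$, $m_j=0$ for even $j$, and $m_j<0$ for odd $j\ge3$.

Put $I(x,t)=\int_0^\pi\operatorname{Im}k(x,te^{i\vartheta})\cos\psi\,d\vartheta$. Write $k=\xi^{-2}\big(x+(1+x^2)/(\xi-x)\big)$ and expand in powers of $\xi$. This gives
$$\frac{I(x,t)}{1+x^2}=\begin{cases}-\displaystyle\sum_{j=3,5,\dots}m_j\,x^{j-3}t^{-j},&|x|<t,\\[3mm] m_1\dfrac{x^2-t^2}{tx^4}-\displaystyle\sum_{j=3,5,\dots}m_j\,x^{-j-3}t^{j},&|x|>t,\end{cases}$$
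and $I(\infty,t)=m_1/t$. All these values are strictly positive. The term $a/\xi^2$ contributes nothing to (15) when $\eta=0$, so (15) forces $P=0$.

Hence $a=\pm1$ and $v=-at^{-2}\sin2\vartheta$. But $\sin2\vartheta\,\sin\psi<0$ for almost every $\vartheta\in(0,\pi)$. The left side of (15) is then a nonzero multiple of $\sin\eta$, which is positive for one sign of $\eta$. This is a contradiction. ∎

## 5. The lower bound in Theorem 2

Suppose that it fails. Then there are $q_k\in[1,\infty]$ and $p_k\in\mathcal P_{n_k}(K)$ such that $M_k=\|p_k'\|_{q_k}/\|p_k\|_{q_k}=o(n_k^\kappa)$. For fixed degree these ratios are bounded below, by compactness of the set of monic polynomials in $\mathcal P_n(K)$. So $n_k\to\infty$.

We usually omit the index $k$, and we pass to subsequences freely. Choose $r=r_k$ with
$$r\to0,\qquad Mr\to0,\qquad rn^\kappa\to\infty.\tag{16}$$
In particular $nr\to\infty$.

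### 5.1. Localization

**Lemma 6.** *After multiplying $r$ by a positive constant and passing to a subsequence, there are points $\zeta=\zeta_k\in\Gamma$, at distance at least $r$ from the vertices, such that*
$$|F|\le1/r\ \text{ on }B(\zeta,r),\qquad|p(z)|\le C|p(\zeta)|(1+|z-\zeta|/r)^2\ \text{ on }K.\tag{17}$$

*Proof.* If $q<\infty$, (G1) and integration in $x$ give a point $x\in\Gamma$ with
$$\int_\Gamma|p'(z)|^q(1+|z-x|/r)^{-2}\,|dz|\le CrM^q|p(x)|^q.$$
If $q=\infty$, let $x$ be a maximum point of $|p|$. Normalize so that $p(x)=1$. Hölder's inequality on the shorter arc from $x$ to $z$ gives
$$|p(z)-1|\le CMr\,(1+|z-x|/r)^2\qquad(z\in\Gamma).\tag{18}$$
By (G2), choose $a_\pm\in\Omega_\pm\cap B(x,r)$ at distance at least $cr$ from $\Gamma$. The maximum principle for $(p-1)/(z-a_+)^2$ extends (18) to $K$.

We must also control $p$ outside $K$. Put $R(z)=r^2p(z)/(z-a_-)^2$ and $B_0=B(x,cr/2)$. By (18), $|R|\le C_1$ on $\Gamma\cup(K\cap B_0)$. The function $R$ has no zeros in the simply connected domain $\Omega_+$, and its only pole there has order $n-2$. So $R=\Phi^{n-2}$, where $\Phi$ is meromorphic in $\Omega_+$ with one simple pole. The map
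$$\Phi:\{z\in\Omega_+:|R(z)|>C_1\}\longrightarrow\{|\xi|>C_1^{1/(n-2)}\}\cup\{\infty\}$$
is proper and takes the value $\infty$ once. It is therefore injective.

All zeros of $p$ lie in $K$, so by (18) $p$ has no zeros in $B_0$ for large $k$. Let $L$ be a branch of $\log R$ on $B_0$. By (G2), there is $B_1=B(x,c'r)$ such that $\Omega_+\cap B_1$ lies in one component of $\Omega_+\cap B_0$. On that component $\Phi$ is a constant multiple of $\exp(L/(n-2))$. Hence $L$ takes each value with real part greater than $\log C_1$ at most once in $B_1$.

Rescale $B_1$ to the unit disc. Along a subsequence, the rescaled sets $K\cap B_1$ contain a fixed disc $D$. On $D$ we have $p\to1$ by (18), and we choose the branches so that $L$ is bounded there.

Fix two values with real part greater than $\log C_1$. We may assume that their preimages under $L$ converge or are absent. By Montel's theorem, the functions $L$ form a normal family in the open unit disc with at most two points removed. Being bounded on $D$, they are locally bounded in this punctured disc. By the maximum principle they are locally bounded in the whole open disc, and then so are the functions $p$.

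Vitali's theorem now gives $p\to1$ locally uniformly. In the original coordinates, $r|F|\to0$ uniformly on $B(x,c'r/2)$. Choose $\zeta\in\Gamma\cap B(x,c'r/4)$ at distance at least $c''r$ from the vertices, where $0<c''\le c'/4$ is a constant. Replace $r$ by $c''r$. ∎

Put
$$u=u_k=\frac1n\log\Big|\frac p{p(\zeta)}\Big|,\qquad\mu_k=\frac1n\sum_j\delta_{z_j},\qquad b_\pm=\zeta\pm c_1r\nu(\zeta).$$
By (G3), $b_\pm\in\Omega_\pm$ and $\operatorname{dist}(b_\pm,\Gamma)=c_1r$. By (17), $|u(b_\pm)|\le1/n$. For a sufficiently large constant $C_2$, the function
$$h(z)=\frac2n\log\frac{C_2|z-b_+|}r-u(z)$$
is superharmonic near $K$ and, again by (17), satisfies
$$h\ge u^-\ge0\ \text{ on }K,\qquad h(b_-)\le C/n.\tag{19}$$
We may assume that $\zeta_k$ converges. There are two cases.

### 5.2. The limit is not a convex corner

By (19) and superharmonicity,
$$\int u^-\,d\omega_{b_-}^-\le C/n.\tag{20}$$
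For $t\in K$ we have the standard identity $\int\log|z-t|\,d\omega_b^+(z)=\log|b-t|-g(b)$. Averaging it over the zeros gives
$$g(b_+)=u(b_+)-\int u\,d\omega_{b_+}^+\le\frac1n+\int u^-\,d\omega_{b_+}^+.\tag{21}$$

Let $W_\varepsilon$ be the part of $\Gamma$ within distance $\varepsilon$ of the convex corners. For small $\varepsilon$ and large $k$, it stays a fixed distance from $b_+$. The Poisson kernel therefore gives $\omega_{b_+}^+\le Cg(b_+)\,\omega_\infty^+$ on $W_\varepsilon$, with $C$ independent of $\varepsilon$.

On $K$ we have $u^-(z)\le\int\log(d/|z-t|)\,d\mu_k(t)$, where $d=\operatorname{diam}K$. So $\|u^-\|_2\le C$. By (9), the density of $\omega_\infty^+$ belongs to $L^2(\Gamma)$, because every $\gamma_j^+>1/2$. By the Cauchy–Schwarz inequality we can fix $\varepsilon$, independent of $k$, such that
$$\int_{W_\varepsilon}u^-\,d\omega_{b_+}^+\le\tfrac12g(b_+).\tag{22}$$

For $z\in\Gamma$ we have $|z-b_+|\asymp|z-b_-|$, and also $|b_\pm-v_j|\asymp|\zeta-v_j|$. Thus (10) gives
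$$\frac{d\omega_{b_+}^+}{d\omega_{b_-}^-}(z)\asymp\prod_j\left(\frac{|\zeta-v_j|\,|z-v_j|}{(|\zeta-v_j|+|z-v_j|)^2}\right)^{\gamma_j^+-\gamma_j^-}.$$
If $\alpha_j\ge\pi$, the exponent is nonnegative and the factor is at most $1$. If $\alpha_j<\pi$, the factor is bounded on $\Gamma\setminus W_\varepsilon$. Hence $\omega_{b_+}^+\le C\omega_{b_-}^-$ on $\Gamma\setminus W_\varepsilon$. Together with (20)–(22), this gives $g(b_+)\le C/n$.

On the other hand, (9) and $|\zeta-v_j|\ge r$ give
$$g(b_+)\asymp r\prod_j|\zeta-v_j|^{\gamma_j^+-1}\ge cr^{1/\kappa}.$$
So $rn^\kappa$ is bounded, contrary to (16).

### 5.3. The limit is a convex corner

Place the corner at $0$, with tangent sector $S=\{|\arg z|\le\alpha/2\}$, where $\alpha<\pi$. Put $s=|\zeta|$, so that $r\le s\to0$. We may assume that all the points $\zeta$ lie on the same boundary arc, whose tangent ray at $0$ we call $\ell$. We may also assume that $\mu_k\to\mu$ weakly. We shall show that $\mu$ has the three properties in Lemma 5.

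**Step 1: $u(sz)/s\to0$ in $L^1_{\rm loc}(\operatorname{int}S)$.** Consider the interior tangent disc at $\zeta$ of radius $c_1s$. Let $h_*$ be the minimum of $h$ on the concentric closed disc of half that radius. Then $h(b_-)\ge h_*r/s$. This is immediate if $b_-$ lies in the smaller disc. Otherwise it follows by comparison with the radial harmonic function on the annulus between the two circles. By (19), $h_*/s\le C/(nr)\to0$.

The nonnegative superharmonic functions $h(sz)/s$ thus tend to zero at points lying in a fixed compact subset of $\operatorname{int}S$. The mean value inequality, applied along chains of discs, shows that they tend to zero in $L^1_{\rm loc}(\operatorname{int}S)$. On compact subsets, the logarithmic term in $h(sz)/s$ is
$$O\big((ns)^{-1}\log(Cs/r)\big)=O(1/(nr)).$$
This proves the claim.

Fix a smooth $\chi\ge0$ of integral $1$, radial about the point $1$ and supported in $B(1,\varepsilon_0)$, where $\varepsilon_0=\frac12\sin(\alpha/2)$. For $\lambda>0$ put
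$$Q_\lambda(t)=\int\frac{\chi(z)}{t-\lambda z}\,dA(z).$$
Then $|Q_\lambda(t)|\le C/(|t|+\lambda)$, and $Q_\lambda(t)=1/(t-\lambda)$ when $|t-\lambda|>\varepsilon_0\lambda$. Since $2\partial_zu=\int(z-t)^{-1}d\mu_k(t)$, integration by parts and the claim give
$$\int Q_{Rs}\,d\mu_k\to0\qquad\text{for each fixed }R\ge1.\tag{23}$$

**Step 2: property 1.** Put $y(t)=(\zeta-t)\cdot\nu(\zeta)$. Since $\alpha<\pi$, near $0$ the set $K$ lies on one side of a $C^2$ extension of the arc containing $\zeta$. Hence $y(t)\ge-C|t-\zeta|^2$ on $K$. Also
$$\int\frac{y(t)}{|t-\zeta|^2}\,d\mu_k(t)=\frac1n\operatorname{Re}\big(\nu(\zeta)F(\zeta)\big)\le\frac1{nr}.$$
These two facts imply
$$\int\frac{|y(t)|}{|t-\zeta|^2}\,d\mu_k(t)\le C.\tag{24}$$

We claim that there is a fixed unimodular number $\tau$ such that, for large $k$ and $t\in K\setminus\{\zeta\}$,
$$\frac c{|t|+s}\le\operatorname{Re}\big(\tau Q_s(t)\big)+C\frac{|y(t)|}{|t-\zeta|^2}+C.\tag{25}$$
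For $t\in\ell$, the vectors $t-s$ lie in a fixed sector of opening $\pi-\alpha/2<\pi$. They satisfy $|t-s|\asymp|t|+s$ and $|t-s|\ge2\varepsilon_0s$. So we can choose $\tau$ and $c_2>0$ such that $\operatorname{Re}(\tau Q_s(t))\ge c/(|t|+s)$ whenever $\operatorname{dist}(t,\ell)\le c_2(|t|+s)$. This gives (25) for those $t$.

Next let $t\in K$ lie in a small fixed neighbourhood of $0$, with $\operatorname{dist}(t,\ell)>c_2(|t|+s)$. For a point of $S$, the distance to the line containing $\ell$ is at least $\sin\alpha$ times the distance to $\ell$. The point $t$ lies within $O(|t|^2)$ of $S$, and $y(t)$ differs from its signed distance to that line by $O(s(|t|+s))$. Thus $|y(t)|\ge c(|t|+s)$. Since $|t-\zeta|\le|t|+s$, the middle term on the right of (25) dominates both $|Q_s(t)|$ and the left side when $C$ is large.

Outside that neighbourhood the constant term suffices. This proves (25).

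Integrating (25) and using (23) and (24), we get
$$\int\frac{d\mu_k(t)}{|t|+s}\le C.\tag{26}$$
Passing to the limit gives $\int|t|^{-1}d\mu\le C$.

**Step 3: property 2.** By (17), $\max_Ku_k\le Cn^{-1}\log(C/r)\to0$. The Bernstein–Walsh inequality gives $u_k\le g+o(1)$ on $\mathbb C$.

Let $U_k(z)=\int\log|z-t|\,d\mu_k(t)$, and define $U$ in the same way from $\mu$. Then $u_k=U_k-U_k(\zeta_k)$. Weak convergence gives $U_k\to U$ in $L^1_{\rm loc}$, and the principle of descent gives $\limsup U_k(\zeta_k)\le U(0)$. Hence $U-U(0)\le g$ almost everywhere. As $U$ is subharmonic and $g$ is continuous, this holds everywhere.

**Step 4: property 3.** Since $\alpha<\pi$, we can fix a large $\Lambda$ and small $\rho_0,\eta_0>0$ such that
$$\operatorname{Re}\big(e^{i\eta}Q_\lambda(t)\big)=\operatorname{Re}\frac{e^{i\eta}}{t-\lambda}\ge0\qquad(t\in K,\ \Lambda\lambda\le|t|\le\rho_0,\ |\eta|\le\eta_0).\tag{27}$$
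By (26),
$$\sum_{j\ge0}\frac{\mu_k(B(0,\Lambda2^js))}{2^js}\le C.$$
Given $\varepsilon>0$, one of the first $\lceil C/\varepsilon\rceil$ terms is at most $\varepsilon$. So along a subsequence there is a fixed $R=2^j$ with $\mu_k(B(0,\Lambda Rs))\le\varepsilon Rs$. The integral of $|Q_{Rs}|$ against $\mu_k$ over this disc is at most $C\varepsilon$.

Let $0\le\psi\le1$ be continuous, zero near $0$, and equal to $1$ for $|t|\ge\rho_0$. By (27),
$$\operatorname{Re}\Big(e^{i\eta}\int Q_{Rs}\,d\mu_k\Big)\ge\operatorname{Re}\Big(e^{i\eta}\int\psi\,Q_{Rs}\,d\mu_k\Big)-C\varepsilon.$$
The left side tends to $0$ by (23), and $\psi Q_{Rs}\to\psi(t)/t$ uniformly. Thus
$$\operatorname{Re}\Big(e^{i\eta}\int\frac{\psi(t)}t\,d\mu(t)\Big)\le C\varepsilon.$$
Let $\varepsilon\to0$, and then let $\psi\uparrow1$ on $K\setminus\{0\}$. Property 1 and dominated convergence give property 3.

The measure $\mu$ contradicts Lemma 5. Both cases are therefore impossible, and Theorem 2 is proved. ∎
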